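\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{PSL_2(\C)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\one}{\mathbf 1}

\title[On Floer homology and pairs of finite surgeries]{On Floer homology and pairs of finite surgeries on hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two non-trivial finite surgery slopes on a hyperbolic knot in the three-sphere have distance at most one. Up to reflection there is a single exception, the slopes $17$ and $19$ on the $(-2,3,7)$ pretzel knot. Ni and Zhang had bounded the distance by two and left eight further pairs undecided. In each of these, the knot would have the Floer homology of a cable knot which does admit the two surgeries. We exclude all eight by studying the surgery midway between the two slopes. Culler--Shalen theory allows this manifold very few rigid representations. Floer simplicity of the knots induced by L-space surgeries, applied on both sides of an incompressible torus, produces too many.
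\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How far apart can two Dehn surgeries on a hyperbolic knot in the three-sphere be, if both yield manifolds with finite fundamental group? When the groups are cyclic, the Cyclic Surgery Theorem \cite{CGLS} says that the slopes have distance at most one. The pretzel knot $P(-2,3,7)$ has finite surgeries of slopes $17$, $18$ and $19$ \cite{BH}, so this bound fails for finite groups. We show that no other hyperbolic knot, up to reflection, has two non-trivial finite surgeries which violate it.

\subsection{Background on finite surgeries}

A slope $r$ on a knot $K$ is \emph{finite} if $\pi_1(S^3_r(K))$ is finite, and \emph{non-trivial} if it is not the meridian. The manifold $S^3_r(K)$ is then spherical, of cyclic, dihedral, tetrahedral, octahedral or icosahedral type. We abbreviate the types by C, D, T, O, I.

Boyer and Zhang proved that two finite slopes on a one-cusped hyperbolic manifold have distance at most three \cite{BZ3}, and at most two if one of them is cyclic \cite{BZ1}. For knots in $S^3$, Heegaard Floer homology determines the possible Alexander polynomials of a knot with a given finite surgery \cite{Greene,Gu,LN}. Ni and Zhang combined these methods to obtain the strongest result known to us.

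\begin{theorem}[Ni--Zhang \cite{NZ}]\label{thm:NZ}
Two non-trivial finite slopes on a hyperbolic knot $K\subset S^3$ have distance at most two. If the distance is two then, after reflecting $K$ if necessary, the slopes are positive integers $p-1$ and $p+1$, and one of the following holds.
\begin{enumerate}
\item $p=18$, the genus of $K$ is five, and $S^3_{19}(K)$ is a lens space.
\item $p=wm$ and $\Delta_K(t)=\Delta_{T(w,m)}(t)\,\Delta_J(t^w)$, with data as in a row of the table below.
\end{enumerate}
\end{theorem}

\begin{center}
\begin{tabular}{c|c|c|c|c}
$(w,m)$ & $J$ & $g(K)$ & slopes & types\\ \hline
$(2,11)$ & $T(2,3)$ & $7$ & $21,\ 23$ & T, C\\
$(2,13)$ & $T(2,3)$ & $8$ & $25,\ 27$ & C, T\\
$(2,19)$ & $T(2,5)$ & $13$ & $37,\ 39$ & I, C\\
$(2,21)$ & $T(2,5)$ & $14$ & $41,\ 43$ & C, I\\
$(3,17)$ & $T(2,3)$ & $19$ & $50,\ 52$ & O, D\\
$(3,19)$ & $T(2,3)$ & $21$ & $56,\ 58$ & D, O\\
$(4,23)$ & $T(2,3)$ & $37$ & $91,\ 93$ & I, T\\
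$(4,25)$ & $T(2,3)$ & $40$ & $99,\ 101$ & T, I
\end{tabular}
\end{center}

\medskip
The list in \cite{NZ} also has eight pairs containing the meridian, which do not concern us. In case (1), Baker's theorem \cite{Baker} applies because $19\ge 4g(K)-1$. It shows that $K$ is one of Berge's knots \cite{Berge}, and hence $K=P(-2,3,7)$.

The difficulty in case (2) is that the $(w,m)$ cable of $J$ has exactly these two surgeries and the same knot Floer homology as $K$. Floer homology is not known to detect these cables. Baker's inequality fails in the first four rows, and the last four involve no lens space at all. For recent work on small lens space surgeries, which we do not use, see \cite{Guo,SS}.

\subsection{Statement of results -- The role of Floer homology}

\begin{theorem}\label{thm:main}
Suppose that a hyperbolic knot $K\subset S^3$ has two non-trivial finite slopes at distance greater than one. Then, up to reflection, $K=P(-2,3,7)$ and the slopes are $17$ and $19$.
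\end{theorem}

\begin{cor}
The integral finite slopes of a hyperbolic knot in $S^3$ are consecutive integers.
\end{cor}

The proof concerns the middle surgery $S^3_p(K)$ and the following representations.

\begin{defn}$(${\bf Special representation}$)$
Let $Z$ be a closed three-manifold. A representation $\rho:\pi_1(Z)\to\PSL$ is \emph{special} if $H^1(Z;\Ad\rho)=0$ and its image $\Gamma$ has these properties:
\begin{itemize}
\item $\Gamma$ is $A_5$, or a cocompact Fuchsian or Kleinian group;
\item every element of finite order in $\Gamma$ has prime power order;
\item $\tr^2$ is irrational on some element of $\Gamma$.
\end{itemize}
\end{defn}

If $p-1$ and $p+1$ are finite slopes as in the table, then convexity of a Culler--Shalen seminorm shows that $S^3_p(K)$ has no special representation. Most of the paper is devoted to the opposite conclusion.

\begin{theorem}\label{thm:special}
Let $K\subset S^3$ be a hyperbolic knot with a positive L-space surgery, whose Alexander polynomial is that of a row of the table. Then $S^3_{wm}(K)$ has a special representation.
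\end{theorem}

The essential case is that of a toroidal surgery. Toroidal manifolds with no irreducible representations exist \cite{Motegi}, so some input is needed.

That input comes from Hedden \cite{Hedden} and, independently, J.~Rasmussen \cite{Ras}. They showed that the knot induced by a sufficiently large L-space surgery has \emph{simple} Floer homology, with one generator in each $\mathrm{Spin}^c$ structure. They had the Berge conjecture in view. We use the general form of this fact, due to Rasmussen and Rasmussen \cite{RR}, for the fillings of the two sides of a torus. The gluing theorem of Hanselman, Rasmussen and Watson \cite{HRW} provides many such fillings. The generators of the induced knots then form subsets of a finite cyclic group, whose Fourier transforms are constrained by $\Delta_K$.

These constraints let us replace one side by a solid torus in such a way that special representations of the new manifold give special representations of the old. Repeated pinching as a source of irreducible representations appears in work of Zentner \cite{Zentner} and of Ghosh, Sivek and Zentner \cite{GSZ}. What Floer simplicity adds here is control of $H^1$.

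\bigskip
\noindent{\bf Outline:} Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem \ref{thm:special}. Section \ref{sec:floer} constructs the subsets just mentioned. Section \ref{sec:tori} uses them to determine the homological position of a torus. Section \ref{sec:pinch} carries out the pinching and proves Theorem \ref{thm:special}.

\section{Proof of Main Theorem}\label{sec:main}

\subsection{Outline}

Let $M$ be the exterior of $K$, with meridian $\mu$. Let $\beta\in H_1(\partial M)$ be the class of slope $p$, and put $\alpha_\pm=\beta\pm\mu$. Every seminorm satisfies
\begin{equation}\label{eq:convex}
2\|\beta\|\le\|\alpha_+\|+\|\alpha_-\|.
\end{equation}
The Culler--Shalen seminorm of a slope counts representations of the filling, up to a term which is the same for all slopes. A special representation will make the left side of \eqref{eq:convex} larger than the right.

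\subsection{Proof of Theorem \ref{thm:main}}

For $\gamma\in H_1(\partial M)$, let $f_\gamma=\tr^2\rho(\gamma)-4$, a function on the $\PSL$ character variety of $M$. We need the following facts from Chapter 1 of \cite{CGLS}, in the generality of Sections 4 and 5 of \cite{BZ2}.

\begin{theorem}\label{thm:CS}
Let $X$ be the smooth projective model of a curve of characters which contains an irreducible character. Write $Z_x$ for the order of vanishing at $x\in X$.
\begin{enumerate}
\item The function $\gamma\mapsto\deg f_\gamma|_X$ extends to a seminorm.
\item Suppose $\alpha$ is primitive, $f_\alpha|_X\not\equiv0$, and $Z_x(f_\alpha)>Z_x(f_\delta)$ for some $\delta\ne0$. If $x$ is not ideal, it lies over the character of a representation of $\pi_1(M(\alpha))$ with non-cyclic image. If $x$ is ideal and $\alpha$ is not a boundary slope, then $M(\alpha)$ contains a closed essential surface.
\end{enumerate}
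\end{theorem}

Suppose that $K$ is as in case (2) of Theorem \ref{thm:NZ}. Neither of $\alpha_\pm$ is a boundary slope. Indeed, by Theorem 2.0.3 of \cite{CGLS}, if $\alpha$ is a boundary slope then either $M(\alpha)$ is Haken or reducible, or every filling at distance greater than one from $\alpha$ contains a closed incompressible surface.

Spherical manifolds are L-spaces, so Theorem \ref{thm:special} gives a special representation $\rho_1$ of $\pi_1(M(\beta))$. Let $\rho_2$ be its image under an automorphism of $\C$ which moves a value of $\tr^2$. The characters $x_1,x_2$ are distinct, and $H^1(M(\beta);\Ad\rho_i)=0$ for both. Neither image contains a parabolic, and $\mu$ normally generates $\pi_1(M)$. Hence
$$f_{\alpha_\pm}(x_i)=f_\mu(x_i)\ne0.$$

Every representation of $\pi_1(M)$ lifts to $SL_2(\C)$. Since $\rho_i$ is not dihedral, the two character varieties are locally isomorphic at $x_i$. Thurston's dimension estimate (Proposition 3.2.1 of \cite{CS}) gives a curve of characters through each $x_i$. Let $X$ be the disjoint union of the smooth projective models of these one or two curves, and put
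$$\|\gamma\|=\deg f_\gamma|_X,\qquad s=\sum_{x\in X}\ \min_{\delta\ne0}Z_x(f_\delta).$$

Near $x_i$ the eigenvalues of $\mu$ are distinct, so an eigenvalue $b$ of $\beta$ is an analytic function, and $f_\beta=(b-b^{-1})^2$. If $f_\beta$ vanished along a curve through $x_i$, the nearby representations would factor through $\pi_1(M(\beta))$. This is impossible because $H^1(M(\beta);\Ad\rho_i)=0$. Thus $f_\beta$ has an isolated zero of order at least two at a point over $x_i$, where $f_\mu$ does not vanish. Therefore
$$\|\beta\|\ge s+4.$$

Now let $\alpha=\alpha_\pm$. By Theorem \ref{thm:CS}, $Z_x(f_\alpha)$ exceeds the minimum only at points over irreducible representations $\rho$ of the finite group $\pi_1(M(\alpha))$. Lift $\rho$ to $SL_2(\C)$. As before, an eigenvalue $a$ of $\alpha$ is analytic nearby. A Zariski tangent vector killed by $da$ is represented by a cocycle vanishing on $\alpha$. It thus comes from $H^1(M(\alpha);\Ad\rho)=0$. So $a$ locally embeds the $SL_2(\C)$ character variety in $\C$. Consequently at most one point of $X$ lies over $\rho$, and there $Z_x(f_\alpha)\le2$.

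It remains to count the conjugacy classes of such $\rho$. The image has cyclic abelianization, so it is $A_4$, $S_4$, $A_5$, or dihedral of twice odd order. These groups have trivial center, so $\rho$ factors through the group of the base orbifold. Types C, T, O, I therefore have $0,1,2,2$ classes respectively. In the rows where type D occurs, $K$ has determinant $3$, so there is at most one dihedral class. Each row thus has at most three classes in all, and
$$\|\alpha_+\|+\|\alpha_-\|\le 2s+6<2\|\beta\|.$$
This contradicts \eqref{eq:convex}, leaving only case (1) of Theorem \ref{thm:NZ}. \qed

\section{Floer simple knots and tori in L-spaces}\label{sec:floer}

\subsection{Torsion and Floer homology background}

Let $Z$ be an irreducible L-space containing an incompressible torus $\Sigma$. Call the two \emph{sides} $N$ and $N'$. Objects attached to $N'$ carry a prime.

Let $T$ be the torsion subgroup of $H_1(N)$, and $\phi:H_1(N)\to\Z$ the quotient by $T$. Let $\lambda\in H_1(\Sigma)$ be the rational longitude of $N$, and $k$ its order in $T$. Then $\phi(\gamma)=\pm k(\gamma\cdot\lambda)$ for $\gamma\in H_1(\Sigma)$. Put $G=H_1(Z)$ and $n=|\lambda\cdot\lambda'|$. Write $G_N$ and $G_\Sigma$ for the images of $H_1(N)$ and $H_1(\Sigma)$ in $G$. By the Mayer--Vietoris sequence, $G_N=H_1(N)/\langle k'\lambda'\rangle$ and
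\begin{equation}\label{eq:order}
|G|=nkk'|T||T'|,\qquad [G:G_N]=|T'|,\qquad |G_\Sigma|=nkk'.
\end{equation}

For a non-trivial character $\chi:H_1(N)\to\C^*$, let $\tau_\chi(N)$ be the Reidemeister torsion. It is the value of $\chi$ on the Turaev torsion $\tau(N)$, and it vanishes exactly when $H_1(N;\chi)\ne0$. In that case we call $\chi$ a \emph{root} of $N$. We use these standard facts \cite{Turaev}.
\begin{itemize}
\item Torsion is multiplicative, and twisted homology is additive, under gluing along a torus on which $\chi$ is non-trivial. A solid torus with core $\kappa$ has torsion $(1-\chi(\kappa))^{-1}$.
\item By duality, $\chi$ is a root if and only if $\chi^{-1}$ is. Also by duality, a non-trivial character which is trivial on $\partial N$ is a root.
\end{itemize}
Formulas for torsions hold up to a factor $\pm\chi(g)$, with the sign and $g$ independent of $\chi$.

Floer homology has coefficients in $\Z/2$. Let $\mathcal L^\circ(N)$ be the interior of the set of L-space filling slopes of $N$.

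\begin{theorem}[Sections 2 and 3 of \cite{RR}, extending \cite{Hedden,Ras}]\label{thm:simple}
If $\gamma\in\mathcal L^\circ(N)$, then the knot induced in $N(\gamma)$ has simple Floer homology. Its graded Euler characteristic $(1-\gamma)\tau(N)$ is therefore a sum of one element from each coset of $\langle\gamma\rangle$ in $H_1(N)$. Moreover, the Thurston norm of $\phi$ is one less than the degree of $(1-t)\phi(\tau(N))$.
\end{theorem}

\begin{theorem}[Theorem 1.14 of \cite{HRW}]\label{thm:glue}
Every slope on $\Sigma$ lies in $\mathcal L^\circ(N)$ or in $\mathcal L^\circ(N')$.
\end{theorem}

\begin{remark}
The statements in \cite{RR} are made over $\Z$, but are proved one prime field at a time. We use the case of $\Z/2$, as in \cite{HRW}.
\end{remark}

\subsection{Periods and gaps}

Since $\lambda'\notin\mathcal L^\circ(N')$, we have $\lambda'\in\mathcal L^\circ(N)$. By Theorem \ref{thm:simple}, $\tau(N)$ is the sum of the elements of a subset $S\subset H_1(N)$. This set contains everything with $\phi\gg0$ and nothing with $\phi\ll0$. Write $\bar\tau(t)=\sum_{h\in S}t^{\phi(h)}$.

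\begin{defn}$(${\bf Period, gap}$)$
A class $\gamma\in H_1(\Sigma)$ is a \emph{period} of $N$ if $\phi(\gamma)>0$ and $S+\gamma\subset S$. It is a \emph{gap} of $N$ if $\phi(\gamma)\ne0$ and neither of $\pm\gamma$ is a period.
\end{defn}

Both notions depend only on the image of $\gamma$ in $H_1(N)$, and sums of periods are periods. For a period $\gamma$, put $\Ap_\gamma=S\setminus(S+\gamma)$. This is a set of coset representatives for $\langle\gamma\rangle$, and its sum is $(1-\gamma)\tau(N)$. Applying the two theorems to the slope of $\gamma$ gives:
\begin{equation}\label{eq:star}
\text{a gap of one side is, up to sign, a period of the other.}
\end{equation}
The same holds for the rational longitude of a side.

\begin{lemma}\label{lem:sets}
Let $\gamma$ be a gap of $N'$. There is a subset $B_\gamma\subset G_N$ such that
$$\chi(B_\gamma):=\sum_{g\in B_\gamma}\chi(g)=(1-\chi(\gamma))\,\tau_\chi(N)$$
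for all non-trivial characters $\chi$ of $G_N$. If $j\gamma$ is also a gap of $N'$, then the ``window sum'' $x\mapsto\sum_{i=0}^{j-1}\one_{B_\gamma}(x-i\gamma)$ takes at most two consecutive values on $G_N$.
\end{lemma}

\begin{proof}
Let $\delta=\pm k'\lambda'$, with $\phi(\delta)>0$. It is zero in $H_1(N')$, so we may assume $0\le\phi(\gamma)<\phi(\delta)$. By \eqref{eq:star}, $\gamma$ and $\delta-\gamma$ are periods of $N$. If $y\in S$ and $i>0$, then $y+i\delta-\gamma\in S$, so $y+i\delta\notin\Ap_\gamma$. Thus $\Ap_\gamma$ injects into $G_N$, and we let $B_\gamma$ be its image. The window sum and $\one_{B_{j\gamma}}$ agree at all non-trivial characters, so they differ by a constant.
\end{proof}

We will combine this with an elementary observation.

\begin{lemma}\label{lem:two}
Let $A$ be a finite cyclic group and $F:A\to\Z$.
\begin{enumerate}
\item Suppose $A=A_1\times A_2$, and the Fourier transform of $F$ vanishes at every character which is non-trivial on both factors. Then $F(x,y)=f(x)+g(y)$. If $F$ takes at most two consecutive values, then $f$ or $g$ is constant.
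\item Suppose $|A|$ has exactly two prime divisors, and let $\sigma,\theta\in A$ have these primes as orders. If the transform of $F$ vanishes at a faithful character, then \emph{(1)} applies on each coset of $\langle\sigma\rangle\times\langle\theta\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Fourier inversion, since the oscillation of $f+g$ is the sum of the oscillations. In (2), the faithful characters are Galois conjugate, and every other character kills $\sigma$ or $\theta$. So $(1-\sigma)(1-\theta)F=0$.
\end{proof}

If $F\ge0$ we may take $f,g\ge0$. Thus a vanishing sum of $|A|$-th roots of unity, with $A$ as in (2), splits into regular polygons with a prime number of vertices.

Now suppose $k=1$. Then $H_1(N)=\Z\mu\oplus T$, where $\mu$ is any class on $\Sigma$ with $\phi(\mu)=1$. We call an integer $d$ a period or a gap if $d\mu$ is one. For $e\in T$, the \emph{slice} $S_e=\{i: i\mu+e\in S\}$ has generating series $\tau_e(t)=\Delta_e(t)/(1-t)$, where $\Delta_e(1)=1$. When $T=0$ we simply write $\Delta$.

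\begin{lemma}\label{lem:slices}
Suppose $k=1$.
\begin{enumerate}
\item Each Laurent polynomial $\tau_e-\tau_{e'}$ vanishes at $t=1$. In particular, slices which are translates of each other are equal.
\item The integer $1$ is a gap.
\item If all slices are equal and $d$ is a period, then $(1-t^d)\tau_0$ is a symmetric sum of $d$ powers of $t$. If $d\le4$, all zeros of $\Delta_0$ lie on the unit circle.
\item Let $U\subset\Z$ be non-empty, bounded below, and closed under adding coprime positive integers $a$ and $n$. The image of $U\setminus(U+a)$ in $\Z/n$, counted with multiplicity, determines $U$ up to translation by a multiple of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every non-trivial character with $\chi(\mu)=1$ is a root, which gives (1). If $1$ were a period, all slices would be the same half-line. Then $(1-t)\bar\tau$ would have degree zero, contrary to Theorem \ref{thm:simple}.

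The symmetry in (3) is duality. Up to a power of $t$, the symmetric sums of two, three or four powers are $1+t^i$, $1+t^i+t^{2i}$ and $(1+t^i)(1+t^j)$.

For (4), let $y(x)$ be the least element of $U$ congruent to $x$ modulo $n$. The multiplicity of $x$ is $(y(x-a)+a-y(x))/n$. This determines $y$ up to a constant.
\end{proof}

\section{The homological position of a torus}\label{sec:tori}

Let $K$ be as in Theorem \ref{thm:special}. Put $p=wm$ and $Z_0=S^3_p(K)$, and let $\ell$ be the largest prime factor of $m$. Since $p>2g(K)-1$, the manifold $Z_0$ is an L-space \cite{OS}. It is irreducible, since a reducing slope on a knot which is not a cable is at most $2g-1$ \cite{MS}.

Call a non-trivial character of $\Z/p$ \emph{pure} if its order divides $w$ or $m$, and \emph{mixed} otherwise. A $p$-th root of unity $\zeta$ is a zero of $\Delta_K$ exactly when $\zeta^w\ne1\ne\zeta^m$, and these zeros are simple. So $H_1(Z_0;\chi)$ has dimension $0$ for pure $\chi$, and dimension $1$ for mixed $\chi$.

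If $Z_0\to Z$ has degree one, then $H_1(Z)$ is a direct summand of $\Z/p$, and $H_1(Z;\chi)$ is a quotient of $H_1(Z_0;\chi)$.

\begin{defn}$(${\bf Admissible}$)$
An irreducible L-space $Z$ is \emph{admissible} if it is not a lens space, there is a degree one map $Z_0\to Z$, the prime $\ell$ divides $|H_1(Z)|$, and
\begin{equation}\label{eq:van}
H_1(Z;\chi)\ne0\quad\text{for every mixed $\chi$ of order divisible by $\ell$.}
\end{equation}
\end{defn}

Thus $Z_0$ is admissible. Unless $p=42$, every mixed character has order divisible by $\ell$. Let $\Sigma$ be an incompressible torus in an admissible $Z$, and let $\chi$ be non-trivial on $\Sigma$. We will use the following constantly:
\begin{quote}
\emph{If $\chi$ is pure, it is a root of neither side. If $\chi$ is mixed, of order divisible by $\ell$, it is a root of exactly one side.}
\end{quote}
By Galois symmetry that side depends only on the order of $\chi$. We say that the side \emph{has the root} $d$, where $d$ is this order.

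\begin{prop}\label{prop:tori}
For every incompressible torus in an admissible manifold, $k=k'=1$ and one of the following holds:
\begin{enumerate}
\item $n=m$, or $p=42$ and $n=7$;
\item $n=p=42$, one side has both roots $14$ and $42$, and $4$ is a period of the other.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{Both longitudes are null-homologous}

We begin with two lemmas. In both, $T=\langle\lambda\rangle$ has order $k\in\{2,5\}$.

\begin{lemma}\label{lem:thin}
Suppose that either
\begin{itemize}
\item $k=2$, and $\gamma$ and $2\gamma+\lambda$ are periods for some $\gamma$ with $\phi(\gamma)=2$; or
\item $k=5$, and four of the five elements of $\phi^{-1}(5)$ are periods.
\end{itemize}
Then $\bar\tau$ has at most two zeros $z\in\C^*$ with $z^k\ne1$.
\end{lemma}

\begin{proof}
Let $c_i=|S\cap\phi^{-1}(i)|$. Along each residue class modulo $k$ these numbers increase from $0$ to $k$. If $c_i\ge1$, then $c_{i+k}\ge k-1$ and $c_{i+2k}=k$. If $c_i\ge2$, then $c_{i+k}=k$. So in each residue class, $P=(1-t^k)\bar\tau$ has non-negative coefficients with sum $k$. They either occupy at most two consecutive places, or are $(1,k-2,1)$. In either case they lie within distance $k$ of their center of mass.

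If $z^k=1\ne z$, the character $z^\phi$ is trivial on $\partial N$. Hence $P$ has a double zero at $z$. It follows that the $k$ centers of mass coincide, and $P$ has degree at most $2k$. We have already accounted for $2k-2$ of its zeros.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose $k^2\nmid|G_\Sigma|$. Let $\chi$ be a character of $G$ which is a root of $N$, and has order $10k$ on $G_N$ and order $10$ on $G_\Sigma$. Let $\gamma\in H_1(\Sigma)$ have order divisible by $k$ in $G$. If $k=2$ and $1\le|\gamma\cdot\lambda|\le4$, or if $k=5$ and $|\gamma\cdot\lambda|=1$, then $\gamma$ is a gap of $N$.
\end{lemma}

\begin{proof}
Suppose $\gamma$ is a period. The image of $H_1(\Sigma)$ has $k$ cosets in $H_1(N)$, and each contains $k|\gamma\cdot\lambda|$ elements of $\Ap_\gamma$. A primitive $10k$-th root of unity has degree $k$ over $\Q(\zeta_{10})$. So $\chi$ sums to zero on the part of $\Ap_\gamma$ in each coset separately.

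Each of these sums splits into opposite pairs and pentagons. With $2$, $4$, $6$ or $8$ terms only pairs occur, and with $5$ terms we have a pentagon. Hence the $k$-primary part of $\chi$ also sums to zero on $\Ap_\gamma$. That character is pure and non-trivial on $\gamma$, a contradiction.
\end{proof}

Suppose now that $k>1$. By \eqref{eq:order}, $(kk')^2$ divides $|G|$, so $p$ is $92$ or $100$.

\medskip
\noindent{\bf Case 1: $k'>1$.} We may assume $k=2$ and $k'=5$. Then $|G|=100$, $n=1$, $|G_N|=20$, $|G_{N'}|=50$ and $|G_\Sigma|=10$. A character of order $50$ agrees on $G_{N'}$ with a pure character, so it is a root of $N$. It kills $\lambda$ and has order $10$ on $G_N$. Thus $\bar\tau$ vanishes at the four primitive tenth roots of unity. Using characters of order $20$, we find that $\bar\tau'$ does too.

If $N$ has the root $100$, then the classes $\lambda+c\lambda'$ with $c=\pm1,\pm2$ are gaps of $N$, by Lemma \ref{lem:short}. Up to a common sign they are periods of $N'$, contradicting Lemma \ref{lem:thin}. If $N'$ has the root $100$, then $\lambda'+\lambda$ and $2\lambda'+\lambda$ are gaps of $N'$. This contradicts Lemma \ref{lem:thin} for $N$.

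\medskip
\noindent{\bf Case 2: $k'=1$.} Since $\pm\lambda$ is a period of $N'$, Lemma \ref{lem:slices}(2) gives $n>1$. So $k$ is $2$ or $5$. Away from the prime $k$ we have $G\cong\Z/n\oplus T\oplus T'$, and $G$ is cyclic. Therefore
$$|G|=p=k^2n,\qquad T=\langle\lambda\rangle,\qquad T'=0,\qquad G_{N'}=G_\Sigma=\langle\mu'\rangle\cong\Z/kn.$$

A mixed character of order dividing $kn$ agrees on $G_{N'}$ with a pure one. It is thus a root of $N$, and it factors through $\phi$. So $\bar\tau$ has more zeros than Lemma \ref{lem:thin} allows. Hence some $\gamma$ whose order in $G$ is divisible by both primes is a gap of $N$. Indeed, for $k=5$ four elements of $\phi^{-1}(5)$ have such an order. For $k=2$ one element $\gamma_1$ of $\phi^{-1}(2)$ does, and so does $2\gamma_1+\lambda$.

If all remaining mixed characters were roots of $N$, we could apply Lemma \ref{lem:two}(1) to $B=B_{\mu'}\subset G$. If all were roots of $N'$, we could apply it to $B'_\gamma\subset G_\Sigma$. Either way, a pure character which is non-trivial on $\Sigma$ would be a root. This excludes $p=92$, where only the order $92$ remains. For $p=100$, the two remaining orders must be roots of different sides.

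\smallskip
\emph{Suppose $k=5$}, so that these orders are $50$ and $100$. Replacing $B$ by its complement if necessary, we have $|B|=25$. Let $\sigma,\theta\in G$ have orders $2$ and $5$. The transform of $B$ vanishes at orders $5$, $10$ and $20$. So the number $b_i$ of points of $B$ in a coset of $\langle\theta\rangle$ depends only on the class $i\in\Z/4$ of the coset, and $b_0+\dots+b_3=5$.

Suppose $N$ has the root $100$. Since the sum is odd, some $b_i\ne b_{i+2}$. Lemma \ref{lem:two}(2) then gives $\{b_i,b_{i+2}\}=\{0,5\}$, so $B$ is $\theta$-invariant.

Suppose instead that $N$ has the root $50$, and push $\one_B$ forward to $G/\langle\sigma\rangle$. On each coset of $\Z/2\times\Z/5$ the two rows differ by a constant, and the total is $5$. So one row is identically $0$ and the other identically $1$. In both cases the transform of $B$ vanishes at order $25$, a contradiction.

\smallskip
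\emph{Suppose $k=2$}, so that the remaining orders are $20$ and $100$. We need a lemma.

\begin{lemma}\label{lem:pentagon}
Let $E\subset\Z/50$, with $|E|\ne25$. Suppose its transform vanishes at order $50$ but not at order $25$, and its window sums of length three take at most two consecutive values. Say that a residue class modulo $5$ has type $Q$ if $\one_E(x)+\one_E(x+25)=1$ on it. Then $\sum_{x\in E}(-1)^x=\pm10$ if there are exactly two classes of type $Q$ and they are adjacent. Otherwise this sum is $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:two}(2), on each class $\one_E$ is constant, or of type $Q$, or non-constant and invariant under adding $25$. Call the last type $P$. Some class has type $P$. Only classes of type $Q$ contribute to the alternating sum, and each contributes $\pm5$. So assume both types occur.

Lemma \ref{lem:two}(2) also applies to the window sums. So if three consecutive classes include both types, then one type occurs twice, and the two corresponding terms of the window add up to $1$. We say that these two classes cancel.

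No class is constant. For suppose class $0$ is. Then none of the pairs $(1,2)$, $(3,4)$, $(4,1)$ includes both types. One of $(1,3)$, $(2,4)$, $(2,3)$ does, and in each case it follows that $(2,3)$ does. Then $1$ has the type of $2$, and $4$ that of $3$. So $(4,1)$ includes both types after all.

If two or four classes have type $P$, they cancel in pairs, and $|E|=25$. Two cancelling classes of type $Q$ contribute equally if they are adjacent, and oppositely if not. This settles the case of three classes of type $P$. If only class $0$ has type $P$, then $(1,2)$, $(3,4)$ and $(4,1)$ all cancel, and the sum is $0$.
\end{proof}

Suppose $N$ has the root $20$ and $N'$ the root $100$. By Lemma \ref{lem:short}, $\gamma_1$ and $3\gamma_1$ are gaps of $N$. The set $B'_{\gamma_1}\subset G_\Sigma=\langle\gamma_1\rangle$ has size prime to $50$. So Lemma \ref{lem:pentagon} applies to it, yet its alternating sum is odd.

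Suppose instead that $N$ has the root $100$ and $N'$ the root $20$. Then $\Delta'$ vanishes at $\zeta_{10}$, so $3$ is a gap of $N'$. Split $B=B_{\mu'}$ into its parts $E_0,E_1$ in the two cosets of $\langle\mu'\rangle\cong\Z/50$. The transform of $B$ vanishes at orders $2$, $10$ and $50$. So $E_0$ and $E_1$ have the same push-forward to $\Z/25$. In particular they have the same classes of type $Q$, and non-zero transform at order $25$. They also have the same size, which is even as $4$ divides $|B|$. Each has vanishing transform at order $50$, because $\zeta_{100}\notin\Q(\zeta_{50})$.

Let $\chi$ have order four. By Lemma \ref{lem:pentagon}, $2\tau_\chi(N)=\chi(B)$ is $0$ or $10(\pm1\pm i)$. So $2\tau_\chi(Z)=\tau_\chi(N)\Delta'(-1)$ is divisible by $1+i$. On the other hand, a knot generating $H_1(Z)$ has an exterior with $H_1=\Z$. Hence $2\tau_\chi(Z)$ is a unit times the value at $i$ of its Alexander polynomial. That value is $1$ modulo $1+i$. This contradiction proves that $k=k'=1$.

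\subsection{The distance between the longitudes}\label{sub:n}

We now have $G=\Z/n\oplus T\oplus T'$, with summands of coprime orders. Both $\mu$ and $\mu'$ generate $\Z/n$. Write $\mu'=a\mu$ in $G$, with $0<a<n$. Whenever $i\equiv aj\pmod n$, some class on $\Sigma$ equals $i\mu$ in $H_1(N)$ and $j\mu'$ in $H_1(N')$. So \eqref{eq:star} reads, for $i,j\ne0$:
\begin{equation}\label{eq:lattice}
i\equiv aj \!\!\pmod n\ \Longrightarrow\ |i|\text{ is a period of }N\text{, or }|j|\text{ is a period of }N'.
\end{equation}
In particular $a$ and $n-a$ are periods of $N$, and $a\not\equiv\pm1$. Thus $n\ge5$ and $n\ne6$. This leaves $n\in\{m,p\}$, or $p=42$ and $n\in\{7,14\}$.

The set $B=B_{\mu'}\subset\Z/n\oplus T$ has slices $B_e\subset\Z/n$, each with $a$ elements. Suppose $n$ is $14$, $22$, $26$, $38$, $51$ or $57$. Every character which is faithful on $\Z/n$ is a root of some side, and one of $T,T'$ is trivial. So one side, say $N$, has all of these characters as roots. Then each $B_e$ has vanishing transform at order $n$. By Lemma \ref{lem:two}, $a$ has a factor in common with $n$, which is absurd.

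It remains to exclude $n=92$ and $n=100$. Let $N$ be the side with the root $p$. Identify $G$ with $\Z/p$ by $\mu'\mapsto1$. The set $B$ is symmetric and has odd size. After a translation, $B=-B$, $0\in B$ and $p/2\notin B$. Put
$$u(x)=\one_B(x)-\one_B(x+p/2),\qquad v(x)=\one_B(x)-\one_B(x+p/\ell).$$
Consider residue classes modulo $p/2\ell$, which is $2$ or $10$. Say a class has type $Q$ if $u\not\equiv0$ on it, and type $P$ if $v\not\equiv0$. By Lemma \ref{lem:two}(2), no class has both types. If $j$ is a gap of $N'$, then on each class the window sums of length $j$ of $u$, or those of $v$, vanish identically.

Class $0$ has type $Q$. Some class has type $P$, since $m$ is not a root of $N$. The transform of $v$ is supported on orders $m$ and $2m$. Hence:
\begin{equation}\label{eq:shift}
\text{if $N$ has the root $2m$, then }v(x+m)=v(x).
\end{equation}

First suppose that $p=92$, or that $N$ has the root $20$. Then the transform of $u$ is supported on order $4$. So $u(x+2)=-u(x)$, and all even classes have type $Q$. By \eqref{eq:shift}, the root $2m$ belongs to $N'$, so $3$ is a gap of $N'$. For even $x$ we have $u(x-1)+u(x)+u(x+1)=u(x)\ne0$, and hence $v(x-1)+v(x+1)=0$. This gives $v(x+2m)=-v(x)$ for all $x$. But $v$ is invariant under adding $2m=p/2$, so $v\equiv0$, a contradiction.

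Now suppose that $p=100$ and $N'$ has the root $20$. Let $d$ be a period of $N'$ not divisible by $4$. The sum over $\Ap'_d$ vanishes at order $20$ but not at order $4$, so it contains a pentagon. Hence $2$, $3$ and $6$ are gaps of $N'$.

Let $r\le5$ be the least distance in $\Z/10$ between classes of types $P$ and $Q$. Some window of length $r+1$ contains exactly one class of each type, so $r+1$ is not a gap. Thus $r\ge3$, and the classes of type $P$ lie in $\{3,\dots,7\}$. By \eqref{eq:shift}, $N'$ has the root $50$. Then $5$ is a gap too, since the exponents in a pentagon of $50$-th roots of unity are congruent modulo $5$. So $r=3$.

After a reflection, some class $c$ has type $Q$, and $c+3$ has type $P$. The window $c,\dots,c+4$ shows that $c+4$ has type $P$ and cancels $c+3$. The window $c,\dots,c+5$ then shows that $c+5$ has neither type. In the same way $c-1$ has type $Q$, and $c-2$ has neither type. So the classes of type $Q$ are $\{c-1,c\}$ or $\{c-3,c-1,c\}$. Neither set is symmetric about one of its elements, whereas ours is symmetric about $0$. This excludes $n=100$.

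\subsection{The case $n=42$}

Let $N$ have the root $42$. Changing the sign of $\mu'$ if necessary, we have $a\in\{5,11,13,17,19\}$. Suppose $d$ is odd, and $d$ and $42-d$ are both periods of $N$. As in Lemma \ref{lem:sets}, $\Ap_d$ injects into $\Z/42$. Center it at $0$, and call its image $I_d$. Then $I_d=-I_d$, $0\in I_d$ and $21\notin I_d$. Define
$$A_d(x)=(-1)^x\big(\one_{I_d}(x)-\one_{I_d}(x+21)\big).$$
This is an even function $\Z/21\to\{0,\pm1\}$ with $A_d(0)=1$. Let $s_d$ be the size of its support. By symmetry, $s_d\le d$ and $s_d\equiv d\pmod4$. With $\Delta$ symmetrized, the transform of $A_d$ at a $21$st root of unity $-e^{i\vartheta}$ is
\begin{equation}\label{eq:sine}
\Delta(e^{i\vartheta})\,\frac{\sin(d\vartheta/2)}{\sin(\vartheta/2)}.
\end{equation}
Since $\Delta(\zeta_{42})=0$, we have $A_d(x)=f_d(x\bmod3)+g_d(x\bmod7)$.

Suppose that the root $14$ belongs to $N'$. Then every $g_d$ is non-constant, so $|f_d(0)-f_d(1)|\le1$. Also $1$, $3$ and $5$ are gaps of $N'$, so $I_d$ is defined for $d\equiv\pm a,\pm3a,\pm5a$. By \eqref{eq:sine} with $\vartheta=\pi/3$, the number $|f_d(0)-f_d(1)|$ is twice as large for $d\equiv\pm3a$ as for $d=a$. So it is zero, and $\Delta(\zeta_6)=0$. Every $A_d$ is then a function of $x\bmod7$, and $3$ divides $s_d$.

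If $s_d=d$, then $I_d$ is invariant under adding $14$, and $N$ has the pure root $21$. So $0<s_d<d$. These conditions cannot be met for $d=3,5,9$. This excludes $a=5,11,13,17$, for which we take $d=5,9,3,9$ respectively. For $a=19$ we take $d=15$ and $d=11$. In both cases $s_d=3$, so $A_{15}=A_{11}$. This contradicts \eqref{eq:sine} with $\vartheta=\pi/7$.

So $N$ has the root $14$, and $A_a$ is a function of $x\bmod3$. As $s_a<21$, it is the indicator function of the multiples of $3$. Thus $\Delta(\zeta_6)\ne0$ and $a\equiv 7\pmod4$, so $a$ is $11$ or $19$. Apply \eqref{eq:lattice} with $(i,j)=(2,4)$ or $(-4,2)$ respectively. We find that $4$ is a period of one side.

If that side were $N$, then $(1-t^4)\tau_0$ would be $(1+t^i)(1+t^j)$ up to a power of $t$. A factor vanishing at $\zeta_{42}$ also vanishes at $\zeta_6$, a contradiction. So $4$ is a period of $N'$. This completes the proof of Proposition \ref{prop:tori}. \qed

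\section{Pinching, and proof of Theorem \ref{thm:special}}\label{sec:pinch}

\subsection{Tame sides}

Since $k'=1$, there is a degree one map from $N'$ to a solid torus which is a homeomorphism on the boundary. It gives a degree one map $Z\to N(\lambda')$, the \emph{pinch} of $N'$. The target is an L-space by Theorem \ref{thm:glue}.

\begin{defn}$(${\bf Tame}$)$
A side $N$ with $k=1$ is \emph{tame} if the following holds whenever $z\in\C^*$ has $|z|\ne1$, or is a non-trivial root of unity of prime power order. There is a character $\psi:H_1(N)\to\langle z\rangle$, with $\psi(\mu)=z$, which is not a root of $N$.
\end{defn}

Suppose all slices are equal and all zeros of $\Delta_0$ lie on the unit circle. Then $N$ is tame, with $\psi$ trivial on $T$. Indeed $\Delta_0(1)=1$, so $\Delta_0$ has no zero of prime power order.

\begin{lemma}\label{lem:lift}
If $N'$ is tame and a prime summand of $N(\lambda')$ has a special representation, then so does $Z$.
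\end{lemma}

\begin{proof}
Extend the representation trivially over the other summands. They are rational homology spheres, so the resulting representation $\rho$ of $\pi_1(N(\lambda'))$ is special.

Let $V$ be the filling solid torus. The image of its core is trivial, or diagonalizable with eigenvalue ratio $z$ as in the definition. Extend $\rho|_N$ over $N'$ trivially in the first case, and by $\psi$ in the second. The image group is unchanged.

On $N'$ and on $V$, the adjoint representation is a sum of characters. For the trivial ones, $N'$ and $V$ have the same $H^0$ and $H^1$, with the same restriction maps to $\Sigma$. For $\psi^{\pm1}$, the spaces $N'$, $V$ and $\Sigma$ are all acyclic. Comparing Mayer--Vietoris sequences gives $H^1(Z;\Ad)=0$.
\end{proof}

We must also avoid pinching down to a lens space. By the \emph{main summand} of a pinched manifold we mean the prime summand whose first homology has order divisible by $\ell$.

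\begin{lemma}\label{lem:lens}
Suppose $N(\lambda')$ satisfies \eqref{eq:van}, and its main summand is a lens space. Then $N$ is tame. Moreover, either $n=7$ and $3$ divides $|T|$, or $(n,\pm a)$ appears in the following table:
$$\begin{array}{c|c|c|c|c|c|c|c}
n&11&13&17&19&21&23&25\\ \hline
\pm a&5&6&6,7&6,7,9&10&6,8,9,10,11&6,11,12\\ \hline
\pm a^{-1}&2&2&3,5&3,8,2&2&4,3,5,7,2&4,9,2
\end{array}$$
\end{lemma}

\begin{proof}
Write $H_1(N(\lambda'))=C\oplus D$, where $C$ comes from the lens space. The core of the filling has class $\kappa=\mu'=a\mu$. For non-trivial $\chi$, the set $B=B_\kappa$ satisfies
$$\chi(B)=(1-\chi(\kappa))^2\,\tau_\chi(N(\lambda')).$$
This vanishes if $\chi$ is non-trivial on both $C$ and $D$. It does not vanish if $\chi$ has order $\ell$. By Lemma \ref{lem:two}(1), $B=R\times D$ for some $R\subset C$. Each slice $B_e$ has size prime to $n$, so $D\cap\langle\mu\rangle=0$ and $\langle\mu\rangle\subset C$. By \eqref{eq:van}, $|C|$ divides $m$. So either $|C|=n$, or $|C|=21$ and $n=7$.

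Let $u,v\in C$ be the cores of the Heegaard solid tori. In the group ring of $C$,
$$(1-u)(1-v)\one_R=\pm g(1-\kappa)^2.$$
Choose the signs of $u,v$ so that $\kappa=cu=bv$, with $0<b,c<|C|/2$. Replacing $a$ by $n-a$, and negating $\kappa,u,v$, replaces $R$ by a translate of its complement. So we may assume that the sign is positive and, after a translation, that $g$ is trivial. Then $\one_R$ differs by a constant from the multiplicity function of the rectangle
$$\{iu+jv:\ 0\le i<c,\ 0\le j<b\}.$$

We claim that this rectangle has no repetitions. Otherwise $iu=jv$ for some $0<|i|<c$ and $0<|j|<b$. The difference $\one_R(x)-\one_R(x-u)$ at $x=\kappa+j'v$ equals $1$ for $-b\le j'<0$, and $-1$ for $0\le j'<b$. It therefore takes the same non-zero value at $y=\kappa+jv$ and at $y-v$. This forces $\one_R(y)=\one_R(y-v)$. But $y=\kappa+iu$, so the same formula with $u,v$ exchanged gives $\one_R(y)\ne\one_R(y-v)$. This proves the claim, and $R$ equals the rectangle.

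Suppose $|C|=n$. Then $a=bc$, $u=b\mu$ and $v=c\mu$. The claim shows that $b,c$ are coprime. The semigroup $\langle b,c\rangle$ contains $a$ and $n$. By Lemma \ref{lem:slices}(4) and (1), all slices equal one translate of this semigroup. So $\Delta_0$ is a torus knot polynomial, and $N$ is tame. Since $1$ is a gap, $b,c\ge2$. The period $n-bc$ lies in $\langle b,c\rangle$ and is prime to $bc$. Hence $bc+b+c\le n$. Listing the solutions with $bc$ prime to $n$ gives the table.

Suppose $|C|=21$ and $n=7$. Then $3$ divides $b$ and $c$, and $bc=3a\le15$. So $a=b=c=3$, and $u,v=\mu\pm e$ with $e$ of order three. The slices of $R$ are $\{0,2,4\}$, $\{1,2,3\}$ and $\{1,2,3\}$. By Lemma \ref{lem:slices}, those of $S$ are, up to a common translation, $\Z_{\ge0}\setminus\{1\}$, $\Z_{>0}$ and $\Z_{>0}$, each repeated $|D|$ times. If $\psi$ is trivial on $T$, its torsion is a non-zero multiple of $1+z+z^2$. This suffices unless $z$ has order three. In that case take $\psi(e)=z$, with $\psi$ trivial on $D$. The torsion is then a non-zero multiple of $1-z$.
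\end{proof}

\begin{prop}\label{prop:step}
Every incompressible torus in an admissible manifold has a tame side whose pinch has admissible main summand.
\end{prop}

\begin{proof}
Property \eqref{eq:van} passes from a pinched manifold to its main summand. In case (2) of Proposition \ref{prop:tori}, the side with period $4$ is tame, and pinching it preserves \eqref{eq:van}. Lemma \ref{lem:lens} shows that the main summand is not a lens space.

Now assume case (1), so that $n$ is prime to $w$. Consider a mixed character of order divisible by $\ell$ which is trivial on $T'$. It agrees on $N'$ with a pure character, so it is a root of $N$. Hence pinching $N'$ preserves \eqref{eq:van}, and by symmetry so does pinching $N$.

We claim that if $T=\Z/w$, then all slices of $N$ are equal. The roots just found show that $\tau_e-\tau_{e'}$ vanishes at all $n$-th roots of unity of order divisible by $\ell$. It also vanishes at $1$. Modulo $t^n-1$ we have
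$$\one_{B_e}-\one_{B_{e'}}=(1-t^a)(\tau_e-\tau_{e'}).$$
If $n\ne21$, this is therefore zero. If $n=21$, it is a function of $x\bmod3$ with values in $\{0,\pm1\}$ and sum zero. Were it non-zero, its value at $\zeta_3$ would be $7(1-\zeta_3)$ times a unit. But the right side is divisible by $(1-\zeta_3)^2$. So $B_e=B_{e'}$ in all cases, and the claim follows from Lemma \ref{lem:slices}.

Next we find a tame side. If $n=7$, take a side for which $3$ does not divide $|T|$. Its slices are equal, and it has a period at most $3$. If $n=m$, both sides have equal slices. Here $n\le25$, and $5\nmid a$ when $n=25$. So two of the points $0,a,\dots,4a$ are within distance $4$ in $\Z/n$. By \eqref{eq:lattice}, some side has a period at most $4$. In either case Lemma \ref{lem:slices}(3) shows that this side is tame. Call it $N'$.

If the main summand of $N(\lambda')$ is not a lens space, we are done. Otherwise $N$ is tame by Lemma \ref{lem:lens}, and we pinch $N$ instead. The main summand of $N'(\lambda)$ cannot also be a lens space. For $n=7$, this is because $3$ does not divide both $|T|$ and $|T'|$. For the other $n$, exchanging the sides inverts $a$, and the last two rows of the table are disjoint in each column.
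\end{proof}

\subsection{Proof of Theorem \ref{thm:special}}

Starting with $Z_0$, apply Proposition \ref{prop:step} for as long as an incompressible torus is present. We obtain degree one maps $Z_0\to Z_1\to\cdots$ between admissible manifolds. Each map kills a longitude on an incompressible torus, so none is a homotopy equivalence. Rong \cite{Rong} proved that in an infinite sequence of degree one maps between closed orientable geometrizable three-manifolds, the maps are eventually homotopy equivalences. So our sequence ends with an admissible $Z$ containing no incompressible torus. By Lemma \ref{lem:lift}, it suffices to find a special representation for $Z$.

If $Z$ is hyperbolic, its holonomy is special, by Calabi--Weil rigidity and because its invariant trace field is not real. Otherwise, by geometrization, $Z$ is Seifert fibered over $S^2$ with three exceptional fibers, of orders $a_1,a_2,a_3$. Let $b_i$ be the largest prime power dividing $a_i$. Then $\pi_1(Z)$ surjects onto the $(b_1,b_2,b_3)$ triangle group $\Gamma$.

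Suppose $\Gamma$ is hyperbolic or is $A_5$, and embed it in $\PSL$ in the usual way. The adjoint representation has no invariant vectors, and each of the three generators fixes a line. Hence $\dim H^1(Z;\Ad)=2+2+2-6=0$. Torsion elements of $\Gamma$ have prime power order. If some $b_i\ge5$, the corresponding generator has irrational $\tr^2$. The only other hyperbolic triple which arises below is $(3,3,4)$. There, generators $x,y$ of orders $3$ and $4$ satisfy $\tr^2(xy^{-1})=3\pm2\sqrt2$. So we have a special representation.

It remains to show that $\Gamma$ is of this kind. If $\ell$ divides two of the $a_i$, then two of the $b_i$ are at least $5$, and $\Gamma$ is hyperbolic. Suppose it does not. Then the regular fiber is non-trivial in $H_1(Z)$, so a faithful character has vanishing twisted homology. By \eqref{eq:van}, $|H_1(Z)|$ divides $m$.

If the $a_i$ are pairwise coprime, then $\Gamma$ is hyperbolic or $A_5$. Otherwise, since a prime dividing two of them divides $|H_1(Z)|$, that prime is $3$ and $|H_1(Z)|=21$. It does not divide all three, because $H_1(Z)$ is cyclic. So two of the $b_i$ are at least $3$, the remaining one is not $3$, and at most one is even. Again $\Gamma$ is hyperbolic or $A_5$, unless $(a_1,a_2,a_3)$ is a permutation of $(2,3,3)$.

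In that last case $Z$ is, up to orientation, $21/4$ surgery on the trefoil (Lemma 3.1 of \cite{LN}). Its linking form is $\pm4/21$. As $Z_0\to Z$ has degree one, this form is a summand of the linking form of $S^3_{42}(K)$, so it is also $\pm2/21$. But neither $2$ nor $-2$ is a square modulo $21$. This contradiction completes the proof of Theorem \ref{thm:special}, and with it that of Theorem \ref{thm:main}. \qed

\end{document}
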